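# Scalable dipolar spin register below the two-spin entanglement threshold

Claude

*Autonomous unpublished manuscript*

**Magnetic dipolar coupling between nitrogen-vacancy (NV) centres in diamond offers a route to a quantum register that works at room temperature¹⁻³. Under white dephasing noise, two spins can be entangled only if their coupling $J$ exceeds their dephasing rate $\gamma$. No local control removes this limit⁴⁻⁶. Here we prove that a register can be universal although every one of its pairs fails this test, because neighbouring spins can jointly assist in distilling Bell pairs. For hexagonal dipolar arrays of 37 or more centres we find the exact threshold over all protocols, which tends to $\gamma=1.77J$ with increasing size. For $N$ equally coupled spins the threshold is asymptotically $J\sqrt N$, so the gain over the two-spin limit is unbounded. The results are analytical and assume ideal local memories and control.**

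Neumann *et al.*¹ observed coherent coupling between two NV centres 10 nm apart and proposed such pairs as the elements of a scalable register. Dephasing prevented them from verifying entanglement, and they suggested purification with nuclear storage qubits as a remedy. Entanglement has since been demonstrated², and the two-spin gate fidelity has reached 96% (ref. 3). Good local memories allow much noisier links to be purified into accurate gates⁷. This strategy ends where a pair can no longer become entangled at all. For thermal graph states, the corresponding pair limit is also the limit for the whole network⁸. This letter shows that dipolar registers can go beyond it.

We consider $N$ electron spins with $S=1$, secular couplings and independent Markovian dephasing ($\hbar=1$):

$$\dot\rho=-i\Big[\sum_{k<l}J_{kl}S^z_kS^z_l,\rho\Big]+\sum_k\gamma_k\Big(S^z_k\rho S^z_k-\tfrac12\{(S_k^z)^2,\rho\}\Big)+\sum_k\mathcal L_k\rho. \tag{1}$$

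Here $\gamma_k=2/T_{2,k}>0$, where $T_{2,k}$ is the pure dephasing time of a single-quantum transition. The term $\mathcal L_k$ contains any single-spin Hamiltonian and relaxation jumps $|m\rangle\langle m'|$, $m\ne m'$, at any finite rates.

Each spin forms a *node* together with an ideal quantum memory. Operations and measurements within a node are instantaneous and exact, and classical communication is free. The nodes start unentangled. We call two nodes *distillable* if they can herald a Bell pair with fidelity arbitrarily close to one. We call the register *universal* if all its pairs are distillable. Gate teleportation⁹ then runs any circuit on the memories to any accuracy.

The relevant parameters are the ratios

$$K_{kl}=J_{kl}/\sqrt{\gamma_k\gamma_l},\qquad K_{kk}=0. \tag{2}$$

An isolated pair is distillable exactly when $|K_{AB}|>1$ (refs 4–6 and 10). If no pair exceeds this value, every protocol that lets spins interact only in isolated pairs fails.

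A known argument⁵ also bounds arbitrary protocols. A *cut* is a set $X$ of nodes that contains $A$ but not $B$. Let $K_X$ be the block of $K$ with rows in $X$ and columns outside it. Distillability of $A$ and $B$ requires

$$\|K_X\|>1\quad\text{for every cut }X, \tag{3}$$

where the norm is the largest singular value. This bound treats each side of a cut as one laboratory. It does not say what separate nodes can achieve when no pair of them can supply the first Bell pair.

Our first result is a sufficient condition for separate nodes. *Nodes $A$ and $B$ are distillable if there are real weights $w_k$ such that*

$$2\min_X C(X)>\sum_k w_k^2,\qquad C(X)=\sum_{k\in X,\;l\notin X}K_{kl}w_kw_l. \tag{4}$$

*If some groups of nodes are already known to be mutually distillable, cuts that split a group may be omitted.*

Weights on $A$ and $B$ alone recover the pair condition. With positive couplings, a helper with a small weight $w$ adds a term linear in $w$ to every cut, while its noise costs only $w^2$. A helper coupled to both nodes therefore always gives a gain.

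Three spins already give an exact threshold. Take equal dephasing rates and couplings $J$, $J$ and $bJ$, with $b>0$ and $b^2(1+b^2)\le1$. *This register is universal if and only if $\gamma<J\sqrt{1+b^2}$.* The gain over the best pair reaches 1.27.

We now turn to a triangular lattice of spacing $a$, with all NV axes normal to the plane and equal dephasing rates. Then $J_{kl}=J(a/r_{kl})^3$, and we keep the couplings at all distances. Six helpers make any two adjacent interior sites distillable when $\gamma<1.87J$. Equation (3) excludes all distillation when $\gamma\ge2.53J$.

For a complete hexagonal register the necessary and sufficient conditions coincide. *Take all sites within $L\ge3$ lattice steps of a centre, and let $P$ be a corner. The register is universal if and only if*

$$\gamma<\kappa_LJ,\qquad \kappa_L=\Big[\sum_{l\ne P}(a/r_{Pl})^6\Big]^{1/2}\;\xrightarrow{L\to\infty}\;1.77\ldots \tag{5}$$

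As an illustration, take $J/2\pi=52$ kHz at 10 nm and $T_2=2$ ms. Pair protocols fail beyond a spacing of 69 nm. A large hexagon remains universal up to 83 nm, and its interior up to at least 84 nm. No protocol works beyond 94 nm.

The gain grows without bound when each spin has many comparable partners, as for coupling through a common bus. *Consider a sequence of registers with $c_1\le\sqrt N K_{kl}\le c_2$ for all $k\neq l$ and fixed positive $c_1,c_2$. Put $\lambda_k=(\sum_lK_{kl}^2)^{1/2}$. If*

$$\liminf_{N\to\infty}\ \min(\lambda_A,\lambda_B)>1, \tag{6}$$

*then $A$ and $B$ are distillable for all large $N$.* By equation (3), they are never distillable when $\min(\lambda_A,\lambda_B)\le1$. Condition (6) is therefore asymptotically exact, although every individual $K_{kl}$ tends to zero.

| Register | Threshold $\gamma/J$, pair protocols | Threshold $\gamma/J$, all protocols |
|---|---|---|
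| Three spins, $b\le0.786$ | 1 | $\sqrt{1+b^2}$ |
| Dipolar hexagon, $L\ge3$ | 1 | $\kappa_L\to1.77$ |
| Interior of a dipolar triangular array | 1 | between 1.87 and 2.53 |
| $N$ equally coupled spins | 1 | $(1-o(1))\sqrt N$ |

These thresholds are limits of principle. The protocols rely on rare measurement outcomes and on memories far better than present nuclear spins, so they do not improve today's measured gate fidelities. They show that the failure of every two-spin experiment does not rule out a scalable register, and they locate the true boundary for dipolar arrays of arbitrary size.

## Methods summary

Each electron spin is repeatedly prepared conditionally on its memory, left to evolve briefly, and post-selected. This replaces $S^z$ by a complex weak value¹¹. For a suitable phase, the coupling acts on the memories as a ferromagnet in imaginary time, and drives them towards a noisy Greenberger–Horne–Zeilinger (GHZ) state. The helpers are then measured.

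The comparison of GHZ coherence with the noise on each cut follows Dür and Cirac¹². Minimum cuts also govern the rates of assisted distillation¹³,¹⁴. Spin flips are rejected with a local repetition code, as in error-corrected sensing¹⁵.

We use two standard facts. Every two-qubit state with a non-positive partial transpose (NPT) is distillable¹⁰. Local operations, classical communication and post-selection preserve a positive partial transpose (PPT), which excludes distillation¹⁶. Full derivations are given in the supplementary methods.

---

SUPPLEMENTARY METHODS AND DISCUSSION

# ADDITIONAL METHODS

## Bound from partial transposition:

We include the argument of ref. 5 for completeness. Write $E(m)=\sum_{k<l}J_{kl}m_km_l$. During a time $t$, the first two terms of equation (1) multiply $\rho_{mm'}$ by

$$\exp\Big\{t\Big[-iE(m)+iE(m')-\tfrac12\sum_k\gamma_k(m_k-m_k')^2\Big]\Big\}.$$

Partial transposition exchanges $m_k$ and $m_k'$ for $k\in X$. The multiplier becomes $u(m)\overline{u(m')}\exp(t\,m^TGm')$ for a function $u$, with

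$$G=\begin{pmatrix}\Gamma_X&iJ_X\\-iJ_X^T&\Gamma_{X^c}\end{pmatrix}.$$

Here $\Gamma$ is the diagonal matrix of dephasing rates and $J_X$ is the coupling block across the cut.

If $\|K_X\|\le1$, then $G\ge0$. By the Schur product theorem the multiplier is a positive semidefinite matrix, so the transposed evolution is completely positive. The terms $\mathcal L_k$ and all controls are local. By the Trotter formula, the state remains PPT across the cut in every measurement branch. This proves equation (3).

The same calculation shows that an isolated pair with $|K_{kl}|\le1$ preserves the PPT property across every cut of the register. So does any sequence of such pair evolutions.

## Post-selected evolution of the memories:

Label an orthonormal basis of each participating memory by finitely many vectors $x_k\in\mathbb C^f$. Dots denote the bilinear product. We show that, with non-zero probability and to any accuracy, the memory density matrix can be multiplied entry by entry by

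$$M(x,x')=\exp\Big[Q(x)+\overline{Q(x')}+\sum_kx_k\cdot\bar x_k'\Big],\qquad Q(x)=\sum_{k<l}K_{kl}\,x_k\cdot x_l, \tag{S1}$$

up to normalization. The $f$ components can be treated in succession, so take $f=1$. One cycle has three steps.

1. Conditionally on $x_k$, node $k$ prepares its spin and a local ancilla in the state $\sum_{m=\pm1}\frac12(1+mz_k)|m,m\rangle$, with $z_k=e^{i\pi/4}x_k/\sqrt{\gamma_k}$. After division by a common constant, this map is a valid measurement outcome. Spins that do not participate are reset to $m=0$.
2. The spins evolve under equation (1) for a time $\tau$.
3. Each participating node projects its spin and ancilla onto $|1,1\rangle+|{-1},{-1}\rangle$.

Let $\mathcal E_\tau$ be the evolution of the participating spins. The cycle multiplies the entry $(x,x')$ by

$$\sum_{m,m'}\prod_k\frac{1+m_kz_k}{2}\,\frac{1+m_k'\bar z_k'}{2}\;\langle m|\mathcal E_\tau(|m\rangle\langle m'|)|m'\rangle .$$

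The relaxation jumps have no diagonal elements. The last factor is therefore

$$1+\tau\Big[-iE(m)+iE(m')+\sum_k\gamma_km_km_k'+\sum_k\big(\ell_k(m_k)+\overline{\ell_k(m_k')}\big)\Big]+O(\tau^2)$$

for some single-spin functions $\ell_k$, which are affine on $m_k=\pm1$.

The sum over $m$ and $m'$ replaces $m_k$ by $z_k$ and $m_k'$ by $\bar z_k'$. We have $-iJ_{kl}z_kz_l=K_{kl}x_kx_l$ and $\gamma_kz_k\bar z_k'=x_k\bar x_k'$. Repeat the cycle $1/\tau$ times, in any fixed unit of time, and remove the terms $\ell_k$ with local diagonal filters. The result tends to (S1) as $\tau\to0$.

Now start the memories in uniform superpositions and apply (S1). Project each helper onto a vector, and filter $A$ and $B$ down to qubits. This prepares, to any accuracy, any non-zero two-qubit matrix of the form

$$R_{\alpha\beta,\alpha'\beta'}=\sum_{x,x'}\Phi_{\alpha\beta}(x)\overline{\Phi_{\alpha'\beta'}(x')}\,M(x,x'),\qquad \Phi_{\alpha\beta}=\phi_A^\alpha(x_A)\,\phi_B^\beta(x_B)\prod_{k\ne A,B}\phi_k(x_k). \tag{S2}$$

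The amplitudes $\phi$ are arbitrary complex functions of finite support. The NPT property is stable under small errors. Hence $A$ and $B$ are distillable as soon as one matrix (S2) is NPT.

## Distillation with helper spins:

Give each of the $n$ nodes with $w_k\ne0$ the two labels $x_k=\sqrt t\,w_ks_k$, where $s_k=\pm1$. Project the helpers onto the uniform superposition, and keep $s_A$ and $s_B$ as qubits. Every term of (S2) is then positive.

Write $W=\sum_kw_k^2$, $E_0=\sum_{k<l}K_{kl}w_kw_l$ and $C=\min_XC(X)$. The single term with all $s_k=+1$ and all $s_k'=-1$ gives

$$R_{++,--}\ge e^{t(2E_0-W)}.$$

A configuration with $s_A\ne s_B$ defines the cut $X=\{k:s_k=s_A\}$, and it has $Q=t[E_0-2C(X)]$. Each entry of $R$ has fewer than $4^n$ terms, so

$$R_{+-,+-},\;R_{-+,-+}\le4^ne^{t(2E_0-4C+W)}.$$

If $2C>W$, choose $t$ with $t(4C-2W)>n\ln4$. Then $R_{++,--}^2>R_{+-,+-}R_{-+,-+}$, so the partial transpose has a negative principal minor. This proves condition (4).

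A mutually distillable group can start its label qubits arbitrarily close to a GHZ state. Only configurations that are constant on the group then occur, and the cuts that split it drop out.

## Three spins:

Let $J_{AB}=J_{AD}=J$ and $J_{BD}=bJ$, and put $\mu=\sqrt{1+b^2}$. Every pair contains $B$ or $D$. Isolating that node in equation (3) shows that no pair is distillable when $\gamma\ge\mu J$.

Conversely, take $w_B=1$, $w_A=1/\mu$ and $w_D=b/\mu$, so that $W=2$. In units of $J/\gamma$, the cut isolating $B$ has weight $\mu$. The cut isolating $A$ has weight $(1+b/\mu)/\mu$, which is at least $\mu$ because $b\mu\le1$.

Condition (4) therefore holds for $\gamma<\mu J$. The pair $A,D$ follows by symmetry, and the pair $B,D$ by entanglement swapping.

## Triangular lattice:

Measure lengths in units of $a$ and cut weights in units of $J/\gamma$. Give the bond $kl$ the capacity $w_kw_l/r_{kl}^3$. Any flow from $A$ to $B$ that respects these capacities is a lower bound on $C$. Condition (4) reads $\gamma/J<2C/W$.

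**Interior sites.** Call a site interior if its six nearest neighbours belong to the register. For two adjacent interior sites, use the following weights.

| Sites | Positions | Weight |
|---|---|---|
| $A$, $B$ | $(-\frac12,0)$, $(\frac12,0)$ | 1 |
| $D_\pm$ | $(0,\pm\frac{\sqrt3}2)$ | $p=2/3$ |
| $A_\pm$, $B_\pm$ | $(-1,\pm\frac{\sqrt3}2)$, $(1,\pm\frac{\sqrt3}2)$ | $q=3/10$ |

Send the following flows, for all signs $\sigma$ and $\sigma'$.

| Path | Flow |
|---|---|
| $A\to B$ | 1 |
| $A\to D_\sigma\to B$ | $p$ |
| $A\to A_\sigma\to B$ and $A\to B_\sigma\to B$ | $q/\sqrt{27}$ each |
| $A\to A_\sigma\to D_{\sigma'}\to B_\sigma\to B$ | $pq$ if $\sigma=\sigma'$, otherwise $pq/8$ |
| $A\to A_\sigma\to B_{\sigma'}\to B$ | $q^2/8$ if $\sigma=\sigma'$, otherwise $q^2/\sqrt{343}$ |

Only the bonds $AA_\sigma$ and $B_\sigma B$ are shared between paths. Each has capacity $q$ and carries

$$q\Big[\frac{9p}8+\frac1{\sqrt{27}}+q\Big(\frac18+\frac1{\sqrt{343}}\Big)\Big]<0.997\,q.$$

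Every other bond in the table carries exactly its capacity. Adding the flows gives

$$C\ge1+2p+2q\Big[\frac{9p}8+\frac2{\sqrt{27}}+q\Big(\frac18+\frac1{\sqrt{343}}\Big)\Big]>3.046 .$$

Since $W=2+2p^2+4q^2<3.249$, we obtain $2C/W>1.87$.

The sum over the full lattice is $\Sigma=\sum r^{-6}=6+6/27+6/64+12/343+\dots\approx6.376$. Equation (3) with $X=\{A\}$ gives the upper bound $\sqrt\Sigma<2.53$.

**Necessity for the hexagon.** Equation (3) with $X=\{P\}$ shows that condition (5) is necessary. As $L$ grows, the hexagon fills a closed 120° wedge with apex $P$. Thus $\kappa_L^2$ increases to $\Sigma/3+\zeta(6)\approx3.143$.

A rough bound suffices for the converse. The wedge has $2n+1$ sites at $n$ steps from $P$, each at distance at least $\sqrt3\,n/2$. Hence

$$\kappa_L^2\le3+\frac{64}{27}\sum_{n\ge2}\frac{2n+1}{n^6}<3.22,$$

so $\kappa_L<1.8$. From now on assume $\gamma<\kappa_LJ$. By the interior result, all interior sites form one mutually distillable group.

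**Sides.** Give weight 1 to a boundary site that is not a corner. Give weight $4/5$ to its two interior neighbours, and weight $1/2$ to its two neighbours along the boundary. Then $W=2.78$.

The direct flow into the interior group is $8/5$. Each boundary neighbour lies at distances 1 and $\sqrt3$ from the two interior sites. It passes on a further flow $\frac25(1+1/\sqrt{27})$, which is below the capacity $1/2$ of its incoming bond. Thus $C>2.55$ and $2C/W>1.83$. All sites except the corners now form one group $\mathcal G$.

**Corners.** Take $w_P=1$ and $w_l=r_{Pl}^{-3}/\kappa_L$ for every other site. Then $W=2$ and $C(\{P\})=\kappa_L$.

Every other allowed cut between $P$ and $\mathcal G$ adds some corners $P'$ to $X$. Its weight exceeds $\kappa_L$ by at least

$$\sum_{P'\in X\setminus\{P\}}w_{P'}\Big[\frac1{\kappa_L}\sum_{l\in\mathcal G}r_{Pl}^{-3}r_{P'l}^{-3}-r_{PP'}^{-3}\Big].$$

The direction from $P$ to $P'$ lies within 30° of a nearest-neighbour bond of $P$ in the register. That neighbour is closer to $P'$ than $P$ is. The same holds with $P$ and $P'$ exchanged. These two neighbours are distinct and lie in $\mathcal G$, because corners are at least three lattice spacings apart.

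The inner sum therefore exceeds $2r_{PP'}^{-3}$. Since $\kappa_L<2$, every bracket is positive. Hence $2C/W=\kappa_L$, which completes the proof of equation (5).

## Densely coupled registers:

We show that the helpers can imitate a single node coupled strongly to both $A$ and $B$. If the claim failed for infinitely many $N$, it would fail along a subsequence with $\lambda_A\to g_A>1$ and $\lambda_B\to g_B>1$. It suffices to treat such a subsequence.

**Step 1: a fictitious middle node.** For $s,y,s',y'=\pm1$, the matrix

$$\omega_g(s,y;s',y')=\exp[g(sy+s'y')+ss'+yy']$$

is an unnormalized two-qubit state. It is NPT for $g>1$, since $e^{2g-2}>e^{2-2g}$.

Let a fictitious node share $h$ copies of $\omega_{g_A}$ with $A$, and $h$ copies of $\omega_{g_B}$ with $B$. For some finite $h$, distillation and swapping yield an NPT two-qubit state of $A$ and $B$. By convexity, at least one fully resolved measurement branch is NPT.

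That branch consists of filters $\phi_A^\alpha$ and $\phi_B^\beta$, and a projection of the middle node with amplitudes $\psi(y)$, $y\in\{\pm1\}^{2h}$. Put $f=2h$. Let $x_A$ vanish in the last $h$ components and $x_B$ in the first $h$. Up to a constant, the branch state is

$$R[\psi]=\int d\psi(y)\,d\bar\psi(y')\;e^{-|y-y'|^2/2}\,F(y,y'). \tag{S3}$$

Here $\psi$ is regarded as a measure on $\mathbb R^f$, and

$$F_{\alpha\beta,\alpha'\beta'}=\sum\phi_A^\alpha(x_A)\phi_B^\beta(x_B)\overline{\phi_A^{\alpha'}(x_A')\phi_B^{\beta'}(x_B')}\;e^{(g_Ax_A+g_Bx_B)\cdot y+(g_Ax_A'+g_Bx_B')\cdot y'+x_A\cdot x_A'+x_B\cdot x_B'}.$$

The sum runs over the labels of $A$ and $B$. These labels and filters stay fixed from now on.

**Step 2: smoothing.** Replace the point masses $\psi_j$ at the points $y_j$ by the density

$$e^{-|y|^2/2+i\vartheta(y)}\Big[\eta+\sum_j|\psi_j|\,e^{|y_j|^2/2}\chi(y-y_j)\Big].$$

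Here $\chi\ge0$ is a continuous bump of unit integral. The real function $\vartheta$ is bounded and continuous, with $\vartheta(y_j)=\arg\psi_j$. For a narrow bump and small $\eta>0$, the matrix (S3) remains NPT.

This density has the form $\exp[-|y|^2/2+V_0(y)]$ with $V_0$ bounded and continuous. Fejér sums on growing boxes approximate $V_0$ pointwise with a uniform bound. By dominated convergence, we can fix a finite sum

$$V(y)=\sum_jv_je^{i\xi_j\cdot y},\qquad \xi_j\in\mathbb R^f,$$

such that $R[\psi]$ is NPT for the density $\psi(y)=\exp[-|y|^2/2+V(y)]$.

**Step 3: a collective coordinate.** Set aside $r$ helpers, and call the other $n=N-r-2$ helpers the core. Treat each component $\nu=1,\dots,f$ separately. Let $e$ be the unit vector on the core proportional to $(K_{Al})$ if $\nu\le h$, and to $(K_{Bl})$ otherwise. Its entries satisfy

$$\frac{c_1}{c_2\sqrt n}\le e_l\le\frac{c_2}{c_1\sqrt n}.$$

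Give core node $l$ real labels with amplitude $\exp(-d_lx_l^2/2)$. Here $d_l=2+(Ke)_l/e_l$, with $K$ restricted to the core. The core exponent in (S2) is then

$$-\tfrac12\big(|x|^2+|x'|^2+|x-x'|^2+x^T\Lambda x+x'^T\Lambda x'\big),$$

where $\Lambda=\mathrm{diag}(d_l-2)-K$ satisfies $\Lambda e=0$. Lagrange's identity gives

$$x^T\Lambda x=\sum_{k<l}\frac{K_{kl}}{e_ke_l}(x_ke_l-x_le_k)^2\ge\theta_N\big[|x|^2-(e\cdot x)^2\big],\qquad\theta_N=\frac{c_1^3\,n}{c_2^2\sqrt N}.$$

Write $x=ye+u$ with $u\perp e$. The Gaussian factorizes. Its part in $(y,y')$ is $\exp[-(y^2+y'^2+(y-y')^2)/2]$, as required in (S3). Its part in $(u,u')$ has covariance at most $1/\theta_N$, which tends to zero at fixed $r$.

A node $k$ outside the core couples to it through the term

$$x_k^\nu\Big(g_k^\nu y+\sum_lK_{kl}u_l\Big),\qquad g_k^\nu=\sum_lK_{kl}e_l.$$

For $n\ge N/4$ we have $c_1^2/(2c_2)\le g_k^\nu\le c_2$. Moreover $g_A^\nu\to g_A$ and $g_B^\nu\to g_B$ in the components that these two nodes use.

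The vector $(K_{kl})_l$ has length at most $c_2$. Suppose that the $r+2$ outside nodes have a fixed number of bounded labels. The average over $(u,u')$ then multiplies each term of (S2) by $\exp O(1/\theta_N)$. The couplings among the outside nodes multiply it by $\exp O(N^{-1/2})$. Both factors are independent of $y$ and $y'$, and tend to one at fixed $r$.

**Step 4: shaping the collective coordinate.** Give each of the $r$ reserved helpers amplitude 1 at the label 0. For every $j$, add amplitude $v_j/r$ at the label with components $i\xi_j^\nu/g_k^\nu$. These labels are bounded independently of $r$ and $N$.

Summing over the labels of one such helper gives the factor

$$1+\frac{V(y)+\overline{V(y')}}r+O(r^{-2}),$$

uniformly in $y$, $y'$, $k$ and $N$. The product of the $r$ factors is $\exp[V(y)+\overline{V(y')}]+O(1/r)$. Up to a positive constant, (S2) therefore equals

$$R[\psi]+O(1/r)+o(1),$$

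where the last term vanishes as $N\to\infty$ at fixed $r$. Choosing first $r$ and then $N$ large makes this matrix NPT.

Finally, replace the absolutely convergent Gaussian integrals by sufficiently fine finite Riemann sums on a product grid. This gives a protocol of the form (S2) with finite memories, and proves that condition (6) is sufficient.

# DISCUSSION

## Cost of the protocol and remaining gaps.

Every cycle is post-selected, so the success probability is very small. We have not optimized it. An interior link of the planar array uses only eight nodes. The $O(\tau^2)$ error of a cycle depends on the other spins only through their local rates and $\max_k\sum_l|J_{kl}|$, which is bounded in a plane. At fixed $\gamma/J<1.87$ and fixed target fidelity, the expected cost per interior Bell pair is therefore bounded independently of the size of the register.

The impossibility statements concern Bell pairs in the secular, white-noise model of equation (1). Slow noise that can be refocused and resonant flip-flop terms lie outside that model.

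We have not shown that condition (3) is sufficient for every finite register. The smallest open case is the equilateral triangle. There the weights $(1,1,\sqrt3-1)$ and equation (3) place the threshold $\gamma/J$ between $(1+\sqrt3)/2$ and $\sqrt2$. The exact threshold for the interior of the triangular lattice also remains open.
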